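\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\ganz}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\act}{\triangleright}
\newcommand{\zws}{\mathrm{II}_1}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\pf}{\noindent\textbf{Proof:\ }}
\newcommand{\eop}{\nobreak\hfill$\blacksquare$\par\medskip}

\theoremstyle{plain}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}

\title{Bernoulli Shifts of Discrete Kac Algebras\\ on the Hyperfinite $\zws$-Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

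\begin{abstract}
Let $G$ be a compact quantum group of Kac type with countably many irreducible
representations, and suppose that $G$ is coamenable modulo its centre. We show
that the discrete Kac algebra $\hG$ has a strictly outer action on the
hyperfinite $\zws$-factor $R$. The centre may be the dual of any countable
group, and $L^\infty(G)$ need not be Connes embeddable. The action is a
Bernoulli shift whose tensor factors are arranged along a random linear order.
For this class we also prove that the action is unique up to cocycle conjugacy
if and only if $\hG$ is amenable. Every standard invariant defined by a
representation of $G$ belongs to a subfactor of $R$, and to two non-isomorphic
ones unless it is amenable. This answers questions of S.~Vaes and S.~Popa for
the class considered. For general Kac algebras they remain open.
\end{abstract}

\section*{Introduction}

Every countable group acts outerly on the hyperfinite $\zws$-factor $R$, by a
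noncommutative Bernoulli shift. For amenable groups the outer action is unique
up to cocycle conjugacy (A.~Ocneanu \cite{Oc}), and V.F.R.~Jones \cite{Jo} used
Bernoulli shifts to show that uniqueness fails for all other groups. This paper
is concerned with the corresponding statements for discrete Kac algebras, that
is, for the duals $\hG$ of compact quantum groups of Kac type.

For amenable $\hG$ both existence and uniqueness are known (see T.~Hayashi and
S.~Yamagami \cite{HY}, T.~Masuda and R.~Tomatsu \cite{MT}). S.~Vaes \cite{Va}
proved that $\hG$ acts strictly outerly on $R$ whenever it has a faithful
corepresentation in $R$, and he left open whether every discrete Kac algebra
does so. His action is of product type. His hypothesis makes $L^\infty(G)$
Connes embeddable, because the Haar state is then a limit of averages of
convolution powers of the associated trace (compare \cite{BFS}). This is a real
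restriction: V.~Alekseev, J.~Liu and A.~Thom \cite{ALT} have shown that there
are groups which are not hyperlinear. For a group the Bernoulli shift gets
around the difficulty. For a quantum group even the tensor product of two
actions is in general not an action.

The uniqueness question has a counterpart for subfactors. S.~Popa showed that an
extremal subfactor of $R$ with amenable standard invariant is determined by this
invariant (\cite{P1}, \cite{P2}). He asked whether every non-amenable standard
invariant of a subfactor of $R$ belongs to at least two non-isomorphic
subfactors (\cite{P1}, Problem 5.4.7, and \cite{P3}, Conjecture 6.3.3). This has
been confirmed for group-type invariants in \cite{BNP} and \cite{BV}. D.~Bisch
and R.~Nicoara \cite{BN} have recently confirmed it for a large set of
Temperley--Lieb and Fuss--Catalan invariants.

\medskip

We answer both questions when $G$ is coamenable modulo its centre. This means
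that the representations of $G$ are graded by a countable group $\Gamma$ in such
a way that those of trivial degree form an amenable category. Nothing is assumed
about $\Gamma$, and the extension need not split. The class contains all
countable groups and all amenable discrete Kac algebras with countably many
irreducibles. For every $G$ in this class we prove the following.
\begin{enumerate}
\item[(a)] $\hG$ has a strictly outer action on $R$ (Theorem \ref{Tmain}).
\item[(b)] All strictly outer actions of $\hG$ on $R$ are cocycle conjugate if
and only if $\hG$ is amenable (Theorem \ref{Tuni}).
\item[(c)] The standard invariant defined by a representation of $G$ is realized
by a subfactor of $R$. The subfactor is unique if and only if the invariant is
amenable (Theorem \ref{Tsub}).
\end{enumerate}
We do not solve the two problems in general. If the part of trivial degree is
not amenable, the factor which we construct is not hyperfinite.

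The construction rests on the following idea. To every $g\in\Gamma$ we attach an
injective algebra $Y_g$, and a representation of degree $s$ moves $Y_g$ to
$Y_{sg}$. The ordinary tensor product of these algebras has to be replaced by a
braided one (see \cite{Ma}, \cite{NV}), which depends on a linear order of the
factors. Since $\Gamma$ need not have an invariant order, we choose the order at
random, a device that goes back to J.~Kieffer \cite{Ki} in entropy theory. The
braiding involves only representations of trivial degree. It can therefore be
undone for finitely many factors at a time, in the spirit of \cite{FSW}, and
this is what keeps the limit injective.

\medskip

The paper is organized as follows.

Section 1 fixes the notation and describes the class of quantum groups.

In Section 2 we introduce the algebras $Y_g$ and the embeddings between their
ordered tensor products.

Section 3 contains the construction of the action. We show that it is strictly
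outer and that it has a spectral gap when $\Gamma$ is not amenable.

In Section 4 we deduce (b) and (c). As in \cite{Jo} and \cite{Bi}, the actions
and the subfactors are distinguished by central sequences.

A standard permanence property of amenability is proved in the Appendix.

\section{Discrete Kac algebras and their actions}

\subsection{Notation}\label{Snot}
Throughout, $G$ is a compact quantum group of Kac type whose set $\Irr(G)$ of
classes of irreducible representations is countable. We refer to \cite{NT} for
the general theory. Let $(\cA,\Delta,\epsilon)$ be the Hopf-$*$-algebra of $G$,
let $h$ be the Haar state, which is a trace, and let $A=L^\infty(G)$ be the von
Neumann algebra generated by $\cA$ in the GNS representation of $h$. The map
$\Delta$ extends normally to $A$, and $(\id\otimes h)\Delta(a)=h(a)1$.

Matrix units are denoted by $m_{ij}$. A representation is a finite dimensional
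unitary $u=\sum m_{ij}\otimes u_{ij}\in B(H_u)\otimes\cA$ with
$\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$. As $G$ is of Kac type, the
conjugate $\bar u=\sum m_{ij}\otimes u_{ij}^*$ is unitary too. If $u$ is
irreducible and non-trivial, then $h(u_{ij})=0$. By Z.-J.~Ruan's theorem
\cite{Ru}, $\hG$ is amenable if and only if $A$ is injective.

A tracial algebra is a von Neumann algebra with separable predual and a fixed
faithful normal tracial state $\tau$. We use the following facts from
\cite{Co}.
\begin{enumerate}
\item[(1)] Among tracial algebras, injectivity passes to subalgebras, tensor
products, trace preserving inductive limits and crossed products by $\ganz$.
\item[(2)] A von Neumann algebra $Q$ is injective if there are projections $p_i$
with sum $1$ such that every $p_iQp_i$ is injective.
\item[(3)] An injective $\zws$-factor with separable predual is isomorphic to
$R$.
\end{enumerate}

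\begin{defi}\label{Dgrad}
\begin{enumerate}
\item[(i)] A grading of $G$ by a group $\Gamma$ is a surjective map
$\deg:\Irr(G)\to\Gamma$ such that $\deg w=\deg u\cdot\deg v$ whenever $w$ is
contained in $u\otimes v$. We write $\cA_g$ for the span of the coefficients of
the irreducible representations of degree $g$, and $A_g$ for its weak closure.
The unit of $\Gamma$ is $e$.
\item[(ii)] $G$ is called coamenable modulo its centre if it has a grading for
which the von Neumann algebra $A_e$ is injective.
\end{enumerate}
\end{defi}

For any grading we have
\begin{equation}\label{Egrad}
A_gA_k\subset A_{gk},\qquad A_g^*=A_{g^{-1}},\qquad
\Delta(\cA_g)\subset\cA_g\otimes\cA_g .
\end{equation}

\subsection{Remarks:}
\begin{enumerate}
\item[(1)] There is a universal grading. Its group is the dual of the centre
$Z(G)$, and its algebra $A_e=L^\infty(G/Z(G))$ is generated by the coefficients
of the representations $u\otimes\bar u$ with $u$ irreducible (see \cite{Ch}).
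This algebra is contained in the algebra $A_e$ of every other grading, which
explains the terminology.
\item[(2)] Amenable discrete Kac algebras are the case $\Gamma=\{e\}$, and
groups are the case $A_e=\comp$.
\item[(3)] Let $D$ be a coamenable compact quantum group of Kac type. Consider a
twisted action of a countable group $\Gamma$ on the Hopf-$*$-algebra of $D$ by
Hopf-$*$-automorphisms, with a $2$-cocycle whose values are one dimensional
representations of $D$. The twisted crossed product is the Hopf-$*$-algebra of a
quantum group $G$ with $A_e=L^\infty(D)$. If the cocycle is trivial, then $A$
contains $L(\Gamma)$. So $A$ is not Connes embeddable when $\Gamma$ is one of
the groups of \cite{ALT}. We shall need neither a splitting nor the existence of
one dimensional representations of a given degree.
\end{enumerate}

\begin{lem}\label{Lamen}
Let $G$ be graded by $\Gamma$. If $A_e$ is injective and $\Gamma$ is amenable,
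then $\hG$ is amenable.
\end{lem}

The proof is given in the Appendix.

\begin{defi}
\begin{enumerate}
\item[(i)] An action $\alpha$ of $\hG$ on a tracial algebra $M$ is a unital left
$\cA$-module structure $(a,x)\mapsto a\act x$ on $M$ such that
$\tau(a\act x)=\epsilon(a)\tau(x)$ and such that, for every representation $u$,
$$\alpha_u:M\to B(H_u)\otimes M,\qquad
\alpha_u(x)=\sum_{i,j}m_{ij}\otimes(u_{ij}\act x),$$
is a normal unital $*$-homomorphism.
\item[(ii)] The action is strictly outer if $M'\cap(M\rtimes\hG)=\comp1$.
\item[(iii)] Let $w$ be a representation. A bounded sequence $(x_n)$ in $M$ is
$w$-invariant if $\|\alpha_w(x_n)-1\otimes x_n\|_2\to0$. It is central if
$\|x_ny-yx_n\|_2\to0$ for all $y\in M$, and trivial if
$\|x_n-\tau(x_n)1\|_2\to0$.
\end{enumerate}
\end{defi}

Matrix algebras carry their normalized trace $\tr$. Thus $\alpha_u$ is isometric
for $\|\cdot\|_2$, and each map $x\mapsto a\act x$ extends to a bounded operator
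on $L^2(M)$.

\begin{lem}\label{Lact}
\begin{enumerate}
\item[(i)] Let $\pi$ be a unital $*$-homomorphism from $\cA$ into a tracial
algebra $Q$, and put $U=(\id\otimes\pi)(u)$. Then
$\alpha_u(x)=U(1\otimes x)U^*$ defines an action on $Q$.
\item[(ii)] For every action, $\langle a\act x,y\rangle=\langle x,a^*\act
y\rangle$ holds in $L^2(M)$.
\item[(iii)] An action on $M$ is strictly outer if and only if the following
holds for every irreducible $u$. A column $\xi\in H_u\otimes M$ with
\begin{equation}\label{Eint}
\alpha_u(x)\,\xi=\xi\,x\qquad\text{for all }x\in M
\end{equation}
is zero if $u$ is non-trivial, and scalar if $u$ is trivial.
\end{enumerate}
\end{lem}

\pf (i) This is the adjoint action of $\cA$ through $\pi$. It preserves the
trace because $\sum_k u_{jk}^*u_{ik}=\delta_{ij}1$.

(ii) Invariance of the trace gives
$\delta_{kj}\tau(zx)=\sum_l\tau\big((u_{kl}\act z)(u_{lj}\act x)\big)$.
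Put $z=u_{ki}^*\act y^*$ and sum over $k$. Since
$\sum_k u_{kl}u_{ki}^*=\delta_{li}1$, we obtain
$$\tau\big((u_{ji}^*\act y^*)\,x\big)=\tau\big(y^*(u_{ij}\act x)\big).$$
As $\alpha_{\bar u}$ preserves adjoints,
$u_{ji}^*\act y^*=(u_{ij}^*\act y)^*$.

(iii) The crossed product is generated by $M$ and $A$, with
$u(1\otimes x)u^*=\alpha_u(x)$. Each of its elements has a unique Fourier
expansion $\sum_u\sum_{i,k}u_{ik}^*\xi^u_{ik}$ with $\xi^u_{ik}\in M$. From
$xu_{ik}^*=\sum_j u_{jk}^*(u_{ji}\act x)$ we see that the element commutes with
$M$ if and only if every column $(\xi^u_{ik})_i$ satisfies (\ref{Eint}).
\eop

\section{Ordered tensor products}

From now on we fix a grading of $G$ by $\Gamma$ for which $A_e$ is injective.
Let
$$P=A\otimes A\otimes M_2(\comp),\qquad \tau=h\otimes h\otimes\tr .$$
We define normal unital $*$-homomorphisms $\iota:A\to P$ and
$\delta:P\to P\otimes P$ by
$$\iota(a)=\Delta(a)\otimes m_{11}+a\otimes1\otimes m_{22},\qquad
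\delta=(\iota\otimes\id_P)\circ(\Delta\otimes\id\otimes\id).$$
For $g\in\Gamma$ put
$$B_g=\begin{pmatrix}A_e&A_g\\ A_{g^{-1}}&A_e\end{pmatrix}
\subset A\otimes M_2(\comp),\qquad Y_g=A_e\otimes B_g\subset P .$$
By (\ref{Egrad}) these are von Neumann algebras. For a tuple
$\bg=(g_1,\dots,g_n)$ and $s\in\Gamma$ we write
$$Y_\bg=Y_{g_1}\otimes\dots\otimes Y_{g_n}\subset P^{\otimes n},\qquad
s\bg=(sg_1,\dots,sg_n).$$

\subsection{Some observations}\label{Sobs}
(1) Coassociativity of $\Delta$ gives
$(\Delta\otimes\id\otimes\id)\iota=(\id\otimes\iota)\Delta$. Hence
$$\delta\iota=(\iota\otimes\iota)\Delta\qquad\text{and}\qquad
(\delta\otimes\id)\delta=(\id\otimes\delta)\delta .$$
Let $\delta_r:P\to P^{\otimes r}$ be the iterates of $\delta$, with
$\delta_1=\id$ and $\delta_2=\delta$, and put $\iota_r=\delta_r\iota$. Then
\begin{equation}\label{Edelta}
\delta_r=(\iota_{r-1}\otimes\id_P)\circ(\Delta\otimes\id\otimes\id)
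\qquad(r\geq2).
\end{equation}
If $U=(\id\otimes\iota)(u)$ and the leg $B(H_u)$ has the number $0$, then
\begin{equation}\label{Eleg}
(\id\otimes\iota_r)(u)=U_{01}U_{02}\cdots U_{0r}.
\end{equation}
We endow $P^{\otimes n}$ with the action given by $\pi=\iota_n$ in Lemma
\ref{Lact} (i).

\medskip\noindent
(2) By (\ref{Edelta}) and the invariance of $h$, applying $\tau$ to the last
tensor factor gives
\begin{equation}\label{Ehaar}
(\id\otimes\tau)\,\delta_r(y)=\tau(y)1\qquad(y\in P).
\end{equation}
In particular $\delta_r$ preserves the trace.

\medskip\noindent
(3) Both diagonal corners of $B_g$ are equal to $A_e$. So $B_g$, $Y_g$ and
$Y_\bg$ are injective by \ref{Snot} (1) and (2).

\medskip\noindent
(4) We have $\iota(A_e)\subset Y_g$ for every $g$. Consequently
$\iota_n(A_e)\subset Y_\bg$ and $\delta_n(Y_{g_n})\subset Y_\bg$ for every tuple
$\bg$ of length $n$. Here the entries $g_1,\dots,g_{n-1}$ are arbitrary.

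\medskip\noindent
(5) For $a,b\in\cA_s$ we have
\begin{equation}\label{Emove}
\iota(a)\,Y_g\,\iota(b)^*\subset Y_{sg}.
\end{equation}
Indeed $\iota(a)$ and $\iota(b)$ lie in
$\cA_s\otimes(\cA_s\otimes m_{11}+\comp\otimes m_{22})$. In the first tensor
factor $A_sA_eA_{s^{-1}}\subset A_e$. In the four entries of $B_g$ we get
$$A_sA_eA_{s^{-1}}\subset A_e,\qquad A_sA_g\subset A_{sg},\qquad
A_{g^{-1}}A_{s^{-1}}\subset A_{(sg)^{-1}},\qquad A_e .$$

\subsection{The insertion maps}
Let $f:\{1,\dots,n\}\to\{1,\dots,m\}$ be strictly increasing. We define
$J_f:P^{\otimes n}\to P^{\otimes m}$ by
$$J_f(x)=\big(\delta_{f(1)}\otimes\delta_{f(2)-f(1)}\otimes\dots\otimes
\delta_{f(n)-f(n-1)}\big)(x)\otimes1^{\otimes(m-f(n))}.$$
So the $k$-th tensor factor is spread over the place $f(k)$ and the new places
immediately before it. For $n=0$ we take the inclusion of the scalars. For $n=1$
and $f(1)=k$ we write $j_k$ instead of $J_f$; thus
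$j_k(y)=\delta_k(y)\otimes1$.

\begin{lem}\label{Lins}
Let $\bg=(g_1,\dots,g_m)$, and let $f$ be as above.
\begin{enumerate}
\item[(i)] $J_f$ is a normal unital trace preserving $*$-homomorphism, and
$J_{f'}J_f=J_{f'\circ f}$.
\item[(ii)] $J_f(a\act x)=a\act J_f(x)$ for $a\in\cA$ and $x\in P^{\otimes n}$.
\item[(iii)] $J_f$ maps $Y_{(g_{f(1)},\dots,g_{f(n)})}$ into $Y_\bg$.
\item[(iv)] $a\act Y_\bg\subset Y_{s\bg}$ for $a\in\cA_s$.
\item[(v)] The formula
$$V_\bg(y_1\otimes\dots\otimes y_m)=j_1(y_1)\,j_2(y_2)\cdots j_m(y_m)$$
defines a unitary operator from $L^2(Y_{g_1})\otimes\dots\otimes L^2(Y_{g_m})$
onto $L^2(Y_\bg)$.
\end{enumerate}
\end{lem}

\pf Part (i) follows from Observations \ref{Sobs} (1) and (2), and (iii) from
Observation (4).

(ii) By (\ref{Eleg}), $\id\otimes J_f$ maps $U_{01}\cdots U_{0n}$ to
$U_{01}\cdots U_{0,f(n)}$. The remaining factors
$U_{0,f(n)+1}\cdots U_{0m}$ commute with $1\otimes J_f(x)$, because $J_f(x)$ is
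$1$ in these places.

(iv) Let $u$ be irreducible of degree $s$. By (\ref{Eleg}), the element
$u_{ij}\act(y_1\otimes\dots\otimes y_m)$ is a finite sum of elementary tensors
whose $k$-th factor is $\iota(a)\,y_k\,\iota(b)^*$, where $a$ and $b$ are
coefficients of $u$. Now apply (\ref{Emove}) and normality.

(v) We use induction on $m$, the case $m=1$ being clear. Put
$\bg'=(g_1,\dots,g_{m-1})$. It suffices to show that
$z\otimes y\mapsto(z\otimes1)\delta_m(y)$ is a unitary operator from
$L^2(Y_{\bg'})\otimes L^2(Y_{g_m})$ onto $L^2(Y_\bg)$. By the trace property and
(\ref{Ehaar}),
$$\tau\big(\delta_m(y')^*(z'^*z\otimes1)\delta_m(y)\big)
=\tau\big((z'^*z\otimes1)\delta_m(yy'^*)\big)=\tau(z'^*z)\,\tau(y'^*y),$$
so the map is isometric. Let $w$ be irreducible of degree $e$ and let
$b\in B_{g_m}$. Equation (\ref{Edelta}) and the unitarity of $w$ yield
$$\sum_k\big(\iota_{m-1}(w_{ki}^*)\otimes1\big)\,\delta_m(w_{kj}\otimes b)
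=1\otimes(w_{ij}\otimes b).$$
Since $\iota_{m-1}(w_{ki}^*)\in Y_{\bg'}$, the range contains
$z\otimes(w_{ij}\otimes b)$ for every $z\in Y_{\bg'}$. These elements span a
dense subspace.
\eop

\section{The Bernoulli shift}

\subsection{The construction}\label{Scon}
Let $I=\ganz\times\Gamma$, and write $\gamma(i)=g$ for $i=(k,g)$. The group
$\Gamma$ acts freely on $I$ by $s(k,g)=(k,sg)$. This action commutes with the
shift $T(k,g)=(k+1,g)$.

Let $F\subset I$ be a set of $n$ elements. We endow $[0,1]^F$ with Lebesgue
measure and discard the points with two equal coordinates. A point
$t\in[0,1]^F$ determines the enumeration $i_1,\dots,i_n$ of $F$ with
$t_{i_1}<\dots<t_{i_n}$, and hence the tuple
$$\bg(t)=(\gamma(i_1),\dots,\gamma(i_n)).$$
We define the tracial algebra
$$N_F=\big\{x\in L^\infty([0,1]^F,P^{\otimes n}):\
x(t)\in Y_{\bg(t)}\text{ almost everywhere}\big\},$$
with $\tau(x)=\int\tau(x(t))\,dt$ and $N_\emptyset=\comp$. As $\bg(t)$ takes
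only finitely many values, $N_F$ is injective by Observation \ref{Sobs} (3).

Let $F\subset F'$ and $t\in[0,1]^{F'}$. The places which the elements of $F$
occupy in the enumeration of $F'$ form a strictly increasing map $f(t)$. We
embed $N_F$ into $N_{F'}$ by sending $x$ to the function
$$t\mapsto J_{f(t)}\big(x(t|_F)\big).$$
By Lemma \ref{Lins} (i) and (iii) these embeddings are well defined, trace
preserving and compatible. Let $N$ be the tracial inductive limit of the
algebras $N_F$. It is injective and has separable predual.

\medskip

For $a\in\cA_s$ and $x\in N_F$ we define $a\act x\in N_{sF}$ by
\begin{equation}\label{Eact}
(a\act x)(t)=a\act\big(x(t^s)\big),\qquad t\in[0,1]^{sF},\quad
(t^s)_i=t_{si}\ \ (i\in F).
\end{equation}
If $t^s$ enumerates $F$ as $i_1,\dots,i_n$, then $t$ enumerates $sF$ as
$si_1,\dots,si_n$. So $\bg(t)=s\,\bg(t^s)$, and $a\act x$ belongs to $N_{sF}$ by
Lemma \ref{Lins} (iv). By Lemma \ref{Lins} (ii), formula (\ref{Eact}) is
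compatible with the embeddings. Since $(t^s)^{s'}=t^{ss'}$, it defines an
$\cA$-module structure on $\bigcup_F N_F$.

For irreducible $u$ of degree $s$, the map $\alpha_u$ is a unital
$*$-homomorphism from $N_F$ into $B(H_u)\otimes N_{sF}$. The invariance of the
trace follows from Lemma \ref{Lact} (i), because $t\mapsto t^s$ preserves the
measure. Hence $\alpha_u$ extends normally to $N$, and we have an action of
$\hG$ on $N$.

\medskip

The shift $T$ does not change $\gamma(i)$. Relabelling the coordinates therefore
gives compatible isomorphisms $N_F\to N_{TF}$. They define a trace preserving
automorphism $\sigma$ of $N$ which commutes with the action. Let
$$M=N\rtimes_\sigma\ganz ,$$
let $v\in M$ be the unitary with $vxv^*=\sigma(x)$ for $x\in N$, and let $L$ be
the von Neumann algebra generated by $v$. The formula
$$a\act(xv^k)=(a\act x)v^k\qquad(x\in N,\ k\in\ganz)$$
extends the action to $M$. We call this action $\alpha$ the Bernoulli shift of
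$\hG$.

\begin{lem}\label{Ldec}
There is an orthogonal decomposition $L^2(N)=\bigoplus_F K_F$, indexed by the
finite subsets of $I$, such that $K_\emptyset=\comp1$ and
$$\sigma(K_F)=K_{TF},\qquad a\act K_F\subset K_{sF}\quad(a\in\cA_s).$$
\end{lem}

\pf For $i\in I$ let $H_i=L^2([0,1])\otimes L^2(Y_{\gamma(i)})$, with the unit
vector $1$. An element of $\bigotimes_{i\in F}H_i$ is a square integrable
function on $[0,1]^F$ with values in
$\bigotimes_{i\in F}L^2(Y_{\gamma(i)})$. At the point $t$ we arrange the tensor
factors in the order given by $t$ and apply $V_{\bg(t)}$. By Lemma \ref{Lins}
(v) this yields a unitary operator from $\bigotimes_{i\in F}H_i$ onto
$L^2(N_F)$.

By Lemma \ref{Lins} (i) we have $J_fj_k=j_{f(k)}$. So the embedding
$N_F\subset N_{F'}$ corresponds to inserting the vector $1$ at the places in
$F'\setminus F$. Thus $L^2(N)$ is the infinite tensor product of the spaces
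$(H_i,1)$, and $L^2(N_F)$ is the part belonging to $F$. Let $K_F$ be the
subspace $\bigotimes_{i\in F}(H_i\ominus\comp1)$. These subspaces are orthogonal
and span $L^2(N)$.

The space $K_F$ consists of the vectors of $L^2(N_F)$ which are orthogonal to
$L^2(N_{F'})$ for all $F'\subsetneq F$. This shows $\sigma(K_F)=K_{TF}$. An
element $a\in\cA_s$ maps $L^2(N_F)$ into $L^2(N_{sF})$. By Lemma \ref{Lact} (ii)
its adjoint is given by $a^*\in\cA_{s^{-1}}$, which maps $L^2(N_{sF'})$ into
$L^2(N_{F'})$. Hence $a\act K_F\subset K_{sF}$.
\eop

\begin{thm}\label{Tmain}
Let $G$ be coamenable modulo its centre, and let $\alpha$ be the Bernoulli shift
on $M$.
\begin{enumerate}
\item[(i)] $M$ is isomorphic to $R$, and $\alpha$ is strictly outer.
\item[(ii)] Let $w$ be a representation such that the degrees of its irreducible
subrepresentations generate a non-amenable subgroup of $\Gamma$. There is a
constant $C$ with
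$$\|x-E_L(x)\|_2\leq C\,\|\alpha_w(x)-1\otimes x\|_2\qquad(x\in M),$$
where $E_L$ is the trace preserving conditional expectation onto $L$.
\item[(iii)] For $w$ as in (ii), every $w$-invariant central sequence in $M$ is
trivial.
\end{enumerate}
\end{thm}

\pf For $i\in I$ let $z_i\in N_{\{i\}}$ be the unitary
$t\mapsto\exp(2\pi\sqrt{-1}\,t)\,1$. The $z_i$ are mutually orthogonal, and
\begin{equation}\label{Ez}
\sigma(z_i)=z_{Ti},\qquad \alpha_u(z_i)=1\otimes z_{si}
\end{equation}
for irreducible $u$ of degree $s$. We put $o=(0,e)\in I$.

\medskip\noindent
(i) We verify the criterion of Lemma \ref{Lact} (iii). Let $u$ be irreducible of
degree $s$, and let $\xi\in H_u\otimes M$ satisfy (\ref{Eint}).

Since $\alpha_u(v)=1\otimes v$, the entries of $\xi$ commute with $v$. Their
Fourier coefficients are therefore $\sigma$-invariant elements of $N$. Every
non-empty finite subset of $I$ has an infinite $T$-orbit, so by Lemma
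\ref{Ldec} such elements are scalar. Thus
$$\xi=\sum_{k\in\ganz}\eta_k\otimes v^k\qquad\text{with }\eta_k\in H_u .$$
Comparing Fourier coefficients in (\ref{Eint}), we get
\begin{equation}\label{Eeta}
\alpha_u(x)(\eta_k\otimes1)=\eta_k\otimes\sigma^k(x)\qquad(x\in N,\ k\in\ganz).
\end{equation}
For $x=z_o$ this reads $\eta_k\otimes z_{(0,s)}=\eta_k\otimes z_{(k,e)}$ by
(\ref{Ez}). Hence $\eta_k=0$ unless $k=0$ and $s=e$. If $u$ is trivial, it
follows that $\xi$ is scalar.

It remains to treat a non-trivial $u$ of degree $e$. Let $x\in N_{\{o\}}$ be the
constant function with value $1\otimes1\otimes m_{12}\in Y_e$. In
$B(H_u)\otimes A\otimes A\otimes M_2(\comp)$ we have
$$U=u_{01}\big(u_{02}\otimes m_{11}+1\otimes m_{22}\big),\qquad\text{hence}\qquad
\alpha_u(x)=u_{01}u_{02}u_{01}^*\otimes m_{12},$$
where the subscripts of $u$ are leg numbers. So (\ref{Eeta}) gives
$$u_{01}u_{02}u_{01}^*(\eta_0\otimes1\otimes1)=\eta_0\otimes1\otimes1 .$$
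We apply $h$ to the last leg. The left side becomes zero because
$(\id\otimes h)(u)=0$. Therefore $\eta_0=0$ and $\xi=0$.

So $\alpha$ is strictly outer, and in particular $M$ is a factor. It is finite,
infinite dimensional and injective, hence isomorphic to $R$.

\medskip\noindent
(ii) The elements of $L$ are fixed by $\alpha$, so we may assume $E_L(x)=0$. Let
$q_F$ be the projection of $L^2(M)$ onto $\bigoplus_k K_Fv^k$. Then
$q_\emptyset x=0$. On the set $\mathcal F$ of non-empty finite subsets of $I$
define $\phi(F)=\|q_Fx\|_2$, so that $\|\phi\|_{\ell^2}=\|x\|_2$.

Let $u$ be an irreducible subrepresentation of $w$, of degree $s$. By Lemma
\ref{Ldec} we have $(1\otimes q_{sF})\alpha_u(x)=\alpha_u(q_Fx)$, and this
vector has norm $\phi(F)$. The vector $(1\otimes q_{sF})(1\otimes x)$ has norm
$\phi(sF)$. Summing over $F$, we obtain
$$\sum_{F\in\mathcal F}|\phi(F)-\phi(sF)|^2\leq
\|\alpha_u(x)-1\otimes x\|_2^2\leq
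\frac{\dim w}{\dim u}\,\|\alpha_w(x)-1\otimes x\|_2^2 .$$
Let $\Lambda$ be the group generated by the finitely many degrees $s$ which
occur. It acts freely on $I$, hence with finite stabilizers on $\mathcal F$. So
$\ell^2(\mathcal F)$ is contained in a multiple of the regular representation of
$\Lambda$. As $\Lambda$ is not amenable, there is a constant $C_0$ with
$$\|\phi\|^2_{\ell^2}\leq C_0\sum_s\sum_{F}|\phi(F)-\phi(sF)|^2$$
for all $\phi\in\ell^2(\mathcal F)$. The assertion follows.

\medskip\noindent
(iii) Let $(x_n)$ be central and $w$-invariant. By (ii) we may assume
$x_n\in L$. For $x=\sum_k c_kv^k\in L$, Equation (\ref{Ez}) gives
$$\|xz_o-z_ox\|_2^2=\sum_k|c_k|^2\,\|z_{(k,e)}-z_o\|_2^2
=2\,\|x-\tau(x)1\|_2^2 .$$
Hence $(x_n)$ is trivial.
\eop

\subsection{Remark:}
The injectivity of $A_e$ was used only to see that $M$ is injective. For an
arbitrary grading the construction still gives a strictly outer action on a
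$\zws$-factor with the properties (ii) and (iii). But this factor contains
$A_e$, so the hypothesis cannot be dropped from the construction.

\section{Uniqueness of the actions and of the subfactors}

If two actions $\alpha$ on $M$ and $\alpha'$ on $M'$ are cocycle conjugate,
there are an isomorphism $\theta:M\to M'$ and unitaries
$c_u\in B(H_u)\otimes M'$ such that
\begin{equation}\label{Ecoc}
(\id\otimes\theta)\circ\alpha_u\circ\theta^{-1}=\Ad c_u\circ\alpha'_u .
\end{equation}
The cocycle identity for the $c_u$ will not be needed.

\begin{thm}\label{Tuni}
Let $G$ be coamenable modulo its centre. All strictly outer actions of $\hG$ on
$R$ are cocycle conjugate if and only if $\hG$ is amenable.
\end{thm}

\pf Any two strictly outer actions of an amenable discrete Kac algebra on $R$
are cocycle conjugate by \cite{MT}.

Suppose that $\hG$ is not amenable. By Lemma \ref{Lamen} the group $\Gamma$ is
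not amenable, so it has a finitely generated non-amenable subgroup. Hence there
is a representation $w$ as in Theorem \ref{Tmain} (ii).

Let $\alpha$ be the Bernoulli shift and $\alpha'=\alpha\otimes\id$ on
$M\otimes R\cong R$. A solution of (\ref{Eint}) for $\alpha'$ commutes with
$1\otimes R$, so it is a solution for $\alpha$. Thus $\alpha'$ is strictly
outer. The non-trivial central sequences of $1\otimes R$ are $w$-invariant for
$\alpha'$.

If $(x_n)$ is central, then $1\otimes x_n$ asymptotically commutes with $c_w$.
So (\ref{Ecoc}) would carry these sequences to non-trivial $w$-invariant central
sequences for $\alpha$. This contradicts Theorem \ref{Tmain} (iii).
\eop

\subsection{The standard invariant of a representation}
Let $u$ be a representation of $G$. The algebras of self-intertwiners of the
alternating tensor products
$$u,\qquad \bar u\otimes u,\qquad u\otimes\bar u\otimes u,\qquad\dots$$
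and of those ending in $\bar u$ form an extremal standard invariant $\cG_u$ of
index $(\dim u)^2$. Its Jones projections come from the canonical invariant
vectors of $u\otimes\bar u$ and $\bar u\otimes u$. Let $G_u$ be the quotient of
$G$ whose representations are generated by $u\otimes\bar u$. By T.~Banica's
Kesten type criterion, $\cG_u$ is amenable if and only if the dual of $G_u$ is
amenable (see \cite{Ba} for both facts).

\begin{thm}\label{Tsub}
Let $G$ be coamenable modulo its centre, let $u$ be a representation of $G$, and
let $\alpha$ be the Bernoulli shift on $M$. Put $M_u=B(H_u)\otimes M$.
\begin{enumerate}
\item[(i)] $\alpha_u(M)\subset M_u$ is an extremal hyperfinite subfactor with
standard invariant $\cG_u$.
\item[(ii)] If $\cG_u$ is not amenable, then every central sequence of $M_u$
which lies in $\alpha_u(M)$ is trivial.
\item[(iii)] $\cG_u$ is the standard invariant of exactly one subfactor of $R$,
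up to isomorphism, if and only if it is amenable.
\end{enumerate}
\end{thm}

\pf (i) For a representation $w$ let $X_w$ be the $(M,M)$-bimodule
$H_w\otimes L^2(M)$, with left action $\alpha_w$ and the standard right action.
The module law gives $X_w\otimes_M X_{w'}\cong X_{w'\otimes w}$, and an
intertwiner $S$ of representations gives the bimodule map $S\otimes1$. Thus
$w\mapsto X_w$ is a faithful unitary tensor functor which reverses the order of
the factors. In particular $X_{\bar w}$ is conjugate to $X_w$.

The bimodule maps from $L^2(M)$ to $X_w$ are the solutions of (\ref{Eint}) for
$w$. By Theorem \ref{Tmain} (i) they are exactly the invariant vectors of $w$.
Frobenius reciprocity now shows that the functor is full.

The right dimension of $X_w$ is $\dim w$. Its left dimension is the right
dimension of $X_{\bar w}$, which is also $\dim w$. As this holds for every
irreducible $w$, the subfactor $\alpha_u(M)\subset M_u$ belonging to $X_u$ is
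extremal. Its higher relative commutants are the endomorphism algebras of the
alternating tensor products of $X_u$ and its conjugate. So its standard
invariant is $\cG_u$.

\medskip\noindent
(ii) Put $w=u\otimes\bar u$, and let $\Lambda$ be the subgroup of $\Gamma$
generated by the degrees of the irreducible subrepresentations of $w$. Then
$G_u$ is graded by $\Lambda$. Its part of trivial degree is a subalgebra of
$A_e$ and hence injective. Since $\cG_u$ is not amenable, Lemma \ref{Lamen}
shows that $\Lambda$ is not amenable.

Let $(\alpha_u(x_n))$ be a central sequence of $M_u$. We write $\approx$ if the
difference of two sequences tends to zero in $\|\cdot\|_2$. The sequence
asymptotically commutes with $B(H_u)\otimes1$. So
$\alpha_u(x_n)\approx1\otimes y_n$ with $y_n=(\tr\otimes\id)\alpha_u(x_n)$, and
$(y_n)$ is central in $M$. In terms of coefficients,
$$u_{kj}\act x_n\approx\delta_{kj}\,y_n .$$
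Applying $u_{ki}^*$ and summing over $k$, we get
$u_{ji}^*\act y_n\approx\delta_{ij}\,x_n$. Applying $u_{kl}$ to this relation
gives
$$(u_{kl}u_{ji}^*)\act y_n\approx\delta_{kl}\delta_{ji}\,y_n .$$
So $(y_n)$ is $w$-invariant. By Theorem \ref{Tmain} (iii) it is trivial, and
hence so is $(\alpha_u(x_n))$.

\medskip\noindent
(iii) Existence is (i). If $\cG_u$ is amenable, uniqueness is Popa's theorem
(\cite{P1}, \cite{P2}). Otherwise consider
$$\alpha_u(M)\subset M_u\qquad\text{and}\qquad
\alpha_u(M)\otimes R\subset M_u\otimes R .$$
Both inclusions are hyperfinite and have the standard invariant $\cG_u$. In the
second one, the subfactor contains non-trivial central sequences of the larger
factor, namely those of $1\otimes R$. By (ii) this is not so in the first one.
Hence they are not isomorphic.
\eop

\appendix
\section{Appendix: Proof of Lemma \ref{Lamen}}

Let $Q\subset A\otimes B(\ell^2(\Gamma))$ consist of the operators whose matrix
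entries satisfy $x_{g,k}\in A_{gk^{-1}}$ for all $g,k\in\Gamma$. By
(\ref{Egrad}) it is a von Neumann algebra. Its diagonal corners are equal to
$A_e$, so $Q$ is injective by \ref{Snot} (2).

Let $\lambda$ and $\rho$ be the left and right regular representations of
$\Gamma$. The automorphisms $\Ad(1\otimes\rho_s)$ leave $Q$ invariant. Averaging
them with an invariant mean gives a norm one projection of $Q$ onto the fixed
point algebra $Q^\Gamma$, which is therefore injective. Moreover $Q^\Gamma$ is
contained in the tracial algebra $A\otimes L(\Gamma)$.

The map $a\mapsto a\otimes\lambda_g$ for $a\in\cA_g$ is a $*$-homomorphism from
$\cA$ into $Q^\Gamma$. It preserves the trace, since $h$ vanishes on $\cA_g$ for
$g\neq e$. So it extends to a normal embedding of $A$ into $Q^\Gamma$. By
\ref{Snot} (1) the algebra $A$ is injective, and Ruan's theorem shows that $\hG$
is amenable. \eop

\end{document}
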